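# Finding dense subgraphs classically with a larger enhancement than Gaussian boson sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samples from a Gaussian boson sampling (GBS) device are known to accelerate the random search for dense subgraphs. A subgraph that has probability $p$ among the $k$-photon events appears after $1/p$ such events on average. We give a classical algorithm that finds it in time $\mathrm{poly}(m)\,\kappa$, where $m$ is the number of nodes and $\kappa\le 1/p$. This holds for arbitrary complex weights, squeezing, displacement and loss. We also prove that $\kappa$ can be exponentially smaller than $1/p$. For a $k$-clique planted in a random graph of density $\rho$, ideal GBS improves on uniform search by a factor $\rho^{-k+o(k)}$, and our algorithm by at least $\rho^{-2k+o(k)}$. With signed weights the separation can be superpolynomial. Finally, we solve the trade-off between loss and squeezing in the planted model, and obtain a cost nearly linear in $1/p$ for non-Gaussian sources.

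## I. Introduction

Photonic samplers can produce distributions that are believed to be hard to simulate, and much effort has gone into finding a use for them. For Gaussian boson sampling [1], a leading candidate is the search for dense subgraphs [2]. Sempere-Llagostera, Patel, Walmsley and Kolthammer [3] demonstrated it in a time-bin device, outperforming uniform search for subgraphs of three and four nodes in a ten-node graph. They also observed that, under loss, the enhancement falls as the squeezing rises. Larger experiments [4] and numerical studies of noise [5] followed.

For non-negative weights, classical methods have since caught up with the device. Oh et al. [6] sample in proportion to the hafnian. Zhang et al. [7] sample in proportion to its square on very dense graphs, and Anand et al. [8] do so on all graphs. These methods depend on positivity, and signed or complex weights have been singled out as a remaining route to an advantage [9,10].

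Two kinds of method apply to general weights. Exact simulation has a cost per sample that is exponential in the photon number [11]. Alternatively, one can look for the peaks of the distribution without sampling it. Oh et al. [12] apply a sparse Fourier transform to the characteristic function, and Lim and Oh [13] locate peaks for arbitrary product inputs (see also Ref. [14]). Their stated running times are polynomial in $1/p$; in Ref. [13], a single estimate to accuracy $p$ costs order $p^{-2}$. Since $p$ is typically exponentially small in a subgraph search, the comparison with the device depends on the precise cost.

In this work, we

1. give a classical search whose cost, up to a factor polynomial in $m$, never exceeds the number of $k$-photon samples that any GBS device needs to find a given subgraph;
2. prove that on planted cliques it at least squares the enhancement of the ideal device, with a corresponding separation for signed weights;
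3. reach the optimal exponent of $1/p$ for non-Gaussian sources, whose characteristic function is hard to compute;
4. derive the dependence of the GBS enhancement on loss and squeezing in closed form.

The first item follows the strategy of Ref. [12] and uses standard hashing [15]. What we add to it is a cost bound for each instance at fixed photon number, and the proof that this bound can lie far below $1/p$.

Section II fixes the model and Sec. III describes the basic routine. Section IV contains the search results, and Sec. V treats loss. The calculations for random graphs are in the appendices. All results are analytical.

## II. Theory

### A. Gaussian boson sampling

An $m$-mode Gaussian state, pure or mixed, is specified by a symmetric $2m\times2m$ matrix $A$ and a vector $\gamma$ that encodes the displacement. Number-resolving detectors return the pattern $n=(n_1,\dots,n_m)$ with probability
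$$\Pr(n)=\Pr(0)\,w(n),\qquad w(n)=\frac{\mathrm{lHaf}(A_n)}{n!}.$$
Here $n!=\prod_i n_i!$, the matrix $A_n$ repeats rows and columns $i$ and $i+m$ of $A$ exactly $n_i$ times, and lHaf is the loop hafnian with loop weights $\gamma$. For a pure state without displacement, $A=B\oplus B^*$ and $w(n)=|\mathrm{Haf}(B_n)|^2/n!$.

We use the loop hafnian master theorem [16]. For any symmetric $A$ and any $\gamma$, as power series in $z$,
$$\sum_n w(n)z^n=\frac{\exp\left[\tfrac12\gamma^{T}(I-XZA)^{-1}XZ\gamma\right]}{\sqrt{\det(I-XZA)}},\tag{1}$$
where $z^n=\prod_i z_i^{n_i}$, $Z=\mathrm{diag}(z,z)$ and $X=\begin{pmatrix}0&I\\ I&0\end{pmatrix}$.

Let $G_j(z)$ be the part of Eq. (1) of total degree $j$. The degree-$j$ part of its logarithm is
$$c_j=\frac{\mathrm{tr}\,(XZA)^j}{2j}+\frac12\gamma^T(XZA)^{j-1}XZ\gamma .$$
Differentiating the exponential gives $G_0=1$ and $jG_j=\sum_{\ell=1}^j\ell c_\ell G_{j-\ell}$.

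Fix a photon number $1\le k\le m$ that occurs with nonzero probability, and let $P(n)=w(n)/G_k(1,\dots,1)$ be the distribution conditioned on $k$ photons. The recursion evaluates
$$g(z)=\sum_{|n|=k}P(n)z^n=\frac{G_k(z)}{G_k(1,\dots,1)}\tag{2}$$
in $O(km^3)$ operations. Throughout, we count arithmetic operations and standard random draws at unit cost.

### B. Finding dense subgraphs

We identify a $k$-node subgraph $S$ with the pattern that has one photon in each of its modes. In GBS random search [2,3], a graph is encoded in the state, samples are drawn, and the densest subgraph seen is kept. A *run* is one use of the device, and a *sample* is a run in which $k$ photons are detected.

A target $S$ with $p=P(S)>0$ takes $1/p$ samples on average. Uniform search takes $D=\binom mk$ trials, so the enhancement of the device is
$$\mathcal E_{\rm GBS}=Dp .$$

The cost of our algorithm is governed by
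$$\kappa(\delta)=\sum_{|n|=k}\min\left\{1,\frac{P(n)^2}{\delta^2}\right\}.$$
Since $\min\{1,x^2\}\le x$ for $x\ge0$,
$$\kappa(\delta)\le\min\left\{\frac1\delta,\ \frac{\sum_nP(n)^2}{\delta^2}\right\}.\tag{3}$$
A pattern less likely than the target adds $P(n)/p$ to the cost of the device. It adds only the square of this ratio to $\kappa(p)$.

## III. Algorithm

Our basic routine is the hashing step of the Goldreich–Levin algorithm and of count sketches [15]. We include a proof of the form we need.

Let $v$ be a complex vector indexed by $\mathbb F_2^m$, and suppose that we can evaluate
$$h(x)=\sum_s v_s(-1)^{s\cdot x}.$$
Write $e_1,\dots,e_m$ for the unit vectors and put $e_0=0$. A *round with $2^d$ bins* has three steps.

1. Choose $H\in\mathbb F_2^{d\times m}$ and $r\in\mathbb F_2^m$ uniformly and independently.
2. For $i=0,\dots,m$, use a fast Walsh–Hadamard transform to compute, for all $b\in\mathbb F_2^d$,
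$$y_i(b)=2^{-d}\sum_{u\in\mathbb F_2^d}(-1)^{u\cdot b}\,h(H^Tu+r+e_i).$$
3. For each $b$, output the string whose $i$th bit is 1 exactly when $|y_i(b)-y_0(b)|>|y_i(b)+y_0(b)|$.

A round uses $(m+1)2^d$ evaluations of $h$.

**Lemma 1.** Fix $s$ and $\delta>0$, and let $\kappa_v(\delta)=\sum_{s'}\min\{1,|v_{s'}|^2/\delta^2\}$. With probability at least $1-(m+1)2^{-d}\kappa_v(\delta)$, both of the following hold:

- $|y_0(Hs)|$ is within $\delta$ of $|v_s|$;
- if $|v_s|>2\delta$, the round outputs $s$.

*Proof.* Orthogonality of characters gives
$$y_i(b)=\sum_{s':\,Hs'=b}v_{s'}(-1)^{s'\cdot(r+e_i)}.$$
Each $s'\ne s$ falls in the bin $Hs$ with probability $2^{-d}$. Call it large if $|v_{s'}|>\delta$ and small otherwise. The probability that some large $s'$ falls in this bin is at most $2^{-d}$ times the number of large strings.

Averaging first over $r$ and then over $H$, the contribution of the small strings to $y_i(Hs)$ has mean square $2^{-d}\sum_{\rm small}|v_{s'}|^2$. By Markov's inequality and a union bound, with the stated probability
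$$\left|y_i(Hs)-v_s(-1)^{s\cdot r+s\cdot e_i}\right|\le\delta\qquad(i=0,\dots,m).$$
The case $i=0$ gives the first claim. If $|v_s|>2\delta$ and $s_i=1$, then
$$|y_i-y_0|\ge2|v_s|-2\delta>2\delta\ge|y_i+y_0|.$$
If $s_i=0$, the sum and the difference exchange roles. ∎

## IV. Results

### A. GBS output statistics

There are at most $m^k$ patterns with $k$ photons, so $\kappa\le m^k$.

**Theorem 1.** Given a Gaussian state, a size $k$, an integer budget $1\le T\le m^k$ and $0<\epsilon<1$, a classical algorithm produces a table $\hat P$ in $T\,\mathrm{poly}(m,\log(1/\epsilon))$ operations. For any $\delta>0$ with $\kappa(\delta)\le T$, with probability at least $1-\epsilon$,
$$|\hat P(S)-P(S)|\le2\delta\quad\text{for all $k$-node subgraphs }S.$$
Here $\hat P(S)=0$ if $S$ is not in the table. The choice $\delta=1/T$ is always allowed.

*Proof.* Choose independent uniform $(k+1)$th roots of unity $\omega_1,\dots,\omega_m$, and set
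$$h(x)=g\big(\omega_1(-1)^{x_1},\dots,\omega_m(-1)^{x_m}\big).$$
By Eq. (2), the corresponding vector is
$$v_s=\sum_{n\equiv s\ (\mathrm{mod}\ 2)}P(n)\,\omega^n .$$
The only $k$-photon pattern with the parities of a $k$-node subgraph $S$ is $S$ itself. Hence $|v_S|=P(S)$.

The phases prevent the other patterns from adding coherently. Since $0\le n_i\le k$, the monomials $\omega^n$ are orthonormal, so
$$\mathbb E|v_s|^2=\sum_{n\equiv s}P(n)^2 .$$
The function $\min\{1,x\}$ is concave and subadditive on $x\ge0$. Therefore $\mathbb E\,\kappa_v(\delta)\le\kappa(\delta)\le T$.

Take the least $d$ with $2^d\ge10(m+1)T$. For each $S$, the conclusions of Lemma 1 then hold with probability at least $0.9$. Perform $R$ independent rounds with fresh phases, where $R$ is the least odd integer above $4\ln(m^k/\epsilon)$. By Hoeffding's inequality and a union bound, the conclusions hold in a majority of rounds for every $S$, except with probability $m^ke^{-0.32R}\le\epsilon$.

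Put in the table every output string of weight $k$, and let $\hat P(S)$ be the median of $|y_0(HS)|$ over all rounds. Each entry is then within $\delta$ of $P(S)$, and each $S$ with $P(S)>2\delta$ is present.

The algorithm evaluates $g$ at most $20(m+1)^2RT$ times. Since $d=O(k\log(m+1))$, the transforms and medians also cost $T\,\mathrm{poly}(m,R)$. ∎

### B. Finding dense subgraphs

To search, we apply Theorem 1 with budgets $T=1,2,4,\dots$, capped at $m^k$. We compute the density of every table entry and keep the best. Any other score can be used in place of the density, and neither the target nor its probability needs to be known.

**Corollary 1.** Let $S$ be any $k$-node subgraph with $p=P(S)>0$. With probability at least $1-\epsilon$, the search examines $S$ within
$$\kappa(p)\,\mathrm{poly}(m,\log(1/\epsilon))\le p^{-1}\,\mathrm{poly}(m,\log(1/\epsilon))$$
operations and score evaluations.

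*Proof.* We have $\kappa(p/3)\le9\kappa(p)$, and $\kappa(p)\ge1$ because $S$ itself contributes 1. At the first budget $T\ge\kappa(p/3)$, Theorem 1 gives $\hat P(S)\ge p/3$. The budgets used up to that point sum to $O(\kappa(p))$. ∎

Thus no choice of weights, squeezing, displacement or loss lets a device find a unique densest subgraph with a speedup beyond $\mathrm{poly}(m)$. When $1/p$ is superpolynomial, this excludes even a quadratic speedup.

Leaving aside the polynomial factor, define the classical enhancement by $\mathcal E_{\rm cl}=D/\kappa(p)$. Equation (3) gives
$$\mathcal E_{\rm cl}\ge\max\left\{\mathcal E_{\rm GBS},\ \frac{\mathcal E_{\rm GBS}^2}{D\sum_nP(n)^2}\right\}.$$

We now show that the second term can be much the larger. As in Refs. [2,3], we hide a dense subgraph in a random graph. A set $S_*$ of $k$ nodes is a clique, with $k$ even, and every other edge is present independently with probability $\rho\in(0,1)$. Let $\Delta$ be the adjacency matrix. Let $\Gamma$ be its signed version, with $+1$ on edges and $-1$ on non-edges. Both have zero diagonal.

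**Theorem 2.** Let $p=P(S_*)$ for the lossless state.

(a) Take $B\propto\Delta$ with $\rho$ fixed, and let $k\to\infty$ with $k=o(m)$. With probability tending to one,
$$\mathcal E_{\rm GBS}=\rho^{-k}e^{o(k)},\qquad \mathcal E_{\rm cl}\ge\rho^{-2k}e^{-o(k)}.$$

(b) Take $B\propto\Gamma$ with $\rho=1/2$. For all even $k$ with $2\le k\le m$,
$$\frac1p\ge\left(\frac{m-1}{k^{3/2}}\right)^{k},\qquad \mathbb E\,\kappa(p)\le C^k\left(1+\frac m{k^2}\right)^{k},$$
where $C=768e^3$.

The first formula in (a) is the lossless case of Theorem 4 below. The other claims are proved in Appendices A and B.

Table I collects the costs for $\log m\ll k\ll m$, where the polynomial overhead is $e^{o(k)}$. For signed weights and $m=k^a$ with $3/2<a\le2$, the classical cost is $e^{O(k)}$, while the ideal device needs $e^{\Omega(k\log k)}$ samples. The device's cost then exceeds every fixed power of the classical cost.

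**Table I.** Cost of reaching the planted clique. The loss parameter $\tau$ is defined in Sec. V.

| Method | Weights 0, 1 (up to $e^{o(k)}$) | Weights ±1 (up to $e^{O(k)}$) |
|---|---|---|
| Uniform search | $D$ | $(m/k)^k$ |
| Lossy GBS | $D\,[\tau+(1-\tau)/\rho]^{-k}$ | not analysed |
| Ideal GBS, or an exact simulation of it | $D\rho^{k}$ | at least $(m/k^{3/2})^k$ |
| This work | at most $D\rho^{2k}$ | at most $(1+m/k^2)^k$ |

The planted clique serves here only as a common benchmark. Algorithms designed for that particular problem [17] are faster than every entry in the table.

### C. Non-Gaussian sources

One might hope to restore a speedup by using single photons as inputs. The generating function is then a permanent, so Theorem 1 does not apply, and estimating it by Monte Carlo methods brings back the factor $p^{-2}$.

We avoid this by hashing amplitudes at a random point of phase space. Drawing that point from the Husimi distribution follows Ref. [13]. The division of work between scales is an idea due to Levin [18].

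**Theorem 3.** Let a product of pure single-mode states, each with at most $\nu$ photons, enter any lossy passive network on $m$ modes. Given $p,\epsilon\in(0,1)$, a classical algorithm outputs a list that, with probability at least $1-\epsilon$, contains every collision-free outcome of probability at least $p$ per run. Its expected cost is
$$p^{-1}\,\mathrm{poly}\big(m,\nu,\log(1/p),\log(1/\epsilon)\big).$$

*Proof.* Extend the network to a unitary $U$ on $2m$ modes, with vacuum in the added inputs. Represent a state $\sum_n\psi_n|n\rangle$ by the polynomial $\sum_n\psi_n\xi^n/\sqrt{n!}$. These normalised monomials are orthonormal for the standard complex Gaussian measure $\mu$. If the inputs are represented by $\phi_1,\dots,\phi_{2m}$, the output is
$$f(\xi)=\prod_j\phi_j\big((U^T\xi)_j\big),$$
which can be evaluated in polynomial time.

We can also sample $\xi$ from $|f|^2d\mu$. The coordinates $\zeta_j$ of $U^T\xi$ are independent, with laws $|\phi_j|^2d\mu$. By Cauchy–Schwarz, $|\phi_j(\zeta)|^2\le\sum_{a\le\nu}|\zeta|^{2a}/a!$. So we may draw $a$ uniformly from $\{0,\dots,\nu\}$, draw $|\zeta|^2$ from the Gamma distribution of shape $a+1$, and choose a uniform phase. Rejection sampling from this proposal takes $\nu+1$ trials on average.

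Let $f_s$ be the part of $f$ with parity pattern $s$ on the $m$ detected modes. Let $\xi^{(x)}$ be $\xi$ with the sign of each detected coordinate $i$ reversed when $x_i=1$. Then
$$f(\xi^{(x)})=\sum_s(-1)^{s\cdot x}f_s(\xi),$$
so Lemma 1 applies with $v_s=f_s(\xi)$. Define
$$\pi_s(\xi)=\frac{|f_s(\xi)|^2}{\sum_{s'}|f_{s'}(\xi)|^2}.$$
Both $\pi_s$ and $\mu$ are invariant under the sign changes. Averaging over them and using Parseval's identity,
$$\mathbb E\,\pi_s=\int\pi_s\,2^{-m}\sum_x|f(\xi^{(x)})|^2d\mu=\int|f_s|^2d\mu .$$
This is the probability of the parity pattern $s$. For a collision-free outcome $S$ of probability at least $p$, it follows that $\mathbb E\,\pi_S\ge p$.

Put $J=\lceil\log_2(2/p)\rceil$ and $L=8\ln(1/(p\epsilon))$. For each $j=0,\dots,J$, perform $N_j=\lceil L2^{-j}/p\rceil$ independent trials. A trial draws $\xi$ and runs one round with the least $d$ such that $2^d\ge18(m+1)2^j$. The list consists of all strings output.

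If $\pi_S(\xi)\ge2^{-j}$, then $\kappa_v(|v_S|/3)\le9\cdot2^j$, and the trial outputs $S$ with probability at least $1/2$. Every $t\in[0,1]$ satisfies
$$\sum_{j=0}^J2^{-j}\,\mathbf 1[t\ge2^{-j}]\ge\frac{t-2^{-J}}2 .$$
Taking expectations at $t=\pi_S$ gives $\sum_j2^{-j}\Pr[\pi_S\ge2^{-j}]\ge p/4$. Hence $S$ is missed with probability at most
$$\exp\Big(-\tfrac12\sum_jN_j\Pr[\pi_S\ge2^{-j}]\Big)\le e^{-L/8}=p\epsilon .$$
There are at most $1/p$ such outcomes, so a union bound proves correctness. The cost follows from $\sum_jN_j2^j\le(J+1)(L+4)/p$. ∎

The exponent of $1/p$ is optimal. If $k=o(\sqrt m)$ photons in one mode are split evenly over $m$ modes, each $k$-node subgraph has probability $p=k!/m^k$. The list must then have $(1-o(1))/p$ entries.

## V. Loss and squeezing trade-off

We return to Gaussian states and to the trade-off studied numerically in Ref. [3]. Consider the planted graph of Theorem 2(a), and let $\sigma$ be the largest eigenvalue of $\Delta$. Program $B=\lambda\Delta/\sigma$, so that $\lambda=\tanh r_{\max}$, and give every mode the transmission $\eta$. To leading exponential order, the enhancement depends on loss and squeezing only through
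$$\tau=(1-\eta)\lambda .$$

**Theorem 4.** Fix $\rho,\lambda\in(0,1)$ and $\eta\in(0,1]$. Let $k\to\infty$ through even values with $k=o(m)$. With probability tending to one,
$$\mathcal E_{\rm GBS}=\left(\tau+\frac{1-\tau}{\rho}\right)^ke^{o(k)},\qquad \Pr(k\text{ photons})=\left(\frac{\eta\lambda}{1-\tau}\right)^ke^{o(k)} .$$

The proof is in Appendix C. In this model, the theorem establishes three effects reported in Ref. [3]:

- At fixed nonzero loss, stronger squeezing lowers the enhancement per sample.
- As the squeezing tends to zero, loss ceases to affect it.
- The samples outperform uniform ones at every setting.

Reference [3] also suggests that lowering the squeezing could be worth the reduced detection rate. Multiplying the two formulas, the success probability per run is
$$\frac1D\left[\eta\lambda\left(\frac1\rho+\frac{\tau}{1-\tau}\right)\right]^ke^{o(k)}.$$
The bracket increases with $\lambda$. For this target, therefore, weaker squeezing always costs more runs at exponential order. The classical search faces no such trade-off, since Eq. (2) isolates the $k$-photon sector of the lossless state exactly.

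## VI. Conclusions

We have shown that the enhancement GBS gives to the search for a particular subgraph is available classically, up to a factor polynomial in the number of modes. This holds for every Gaussian state, with no positivity assumption. On planted cliques the classical search is exponentially faster in $k$ than the ideal device. For that benchmark we also determined the joint effect of loss and squeezing.

The results have three limitations. First, the polynomial overhead is large, so we claim no practical gain on ten-node graphs. Second, the guarantee concerns individual outcomes. If $s$ acceptable subgraphs have total probability $q$, it gives the cost $\mathrm{poly}(m)\,s/q$, against $1/q$ samples for the device. Third, we assume number-resolving detectors, since a threshold detector merges many patterns into one outcome.

Searches with very many acceptable answers, and threshold detection of bright light, are thus cases in which a speedup is not excluded here.

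## Appendix A: Non-negative weights

We prove the bound on $\mathcal E_{\rm cl}$ in Theorem 2(a). By concavity, $\ln(2j-1)\ge\frac12\int_{2j-2}^{2j}\ln x\,dx$. Summing over $j$ gives
$$(k-1)!!\ge(k/e)^{k/2}.\tag{A1}$$

We have $w(S_*)=[(k-1)!!]^2$. Each pattern $n$ arises from $k!/n!$ maps $\varphi:[k]\to[m]$, and $1/n!^2\le1/n!$. Expanding the fourth power of the hafnian in Eq. (3) therefore gives
$$\mathbb E\,\kappa(p)\le\frac{\mathbb E\sum_nw(n)^2}{w(S_*)^2}\le\frac{m^k}{k!}\ \mathbb E\prod_{j=1}^4\prod_{\{a,b\}\in M_j}\Delta_{\varphi(a)\varphi(b)} .$$
On the right, $\varphi$ is a uniform map and $M_1,\dots,M_4$ are uniform perfect matchings of $[k]$. These and the graph are all independent.

Call $a\in[k]$ bad if $\varphi(a)\in S_*$ or if $\varphi(a)=\varphi(a')$ for some $a'<a$. Let $\beta$ be the number of bad indices, and let $Y_j$ be the number of edges of $M_j$ that occur in an earlier matching.

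The union of the matchings has $2k-Y_2-Y_3-Y_4$ edges, of which at most $4\beta$ meet a bad index. The others map to distinct random edges of the graph. Thus the last expectation is at most
$$\rho^{2k}\;\mathbb E\rho^{-4\beta}\;\mathbb E\rho^{-Y_2-Y_3-Y_4}.$$

Given the earlier values of $\varphi$, an index is bad with probability at most $2k/m$. Hence
$$\mathbb E\rho^{-4\beta}\le\exp\frac{2k^2}{m\rho^4}=e^{o(k)}.$$

A uniform matching contains a given set of $\ell$ edges with probability at most
$$\frac1{(k-1)(k-3)\cdots(k-2\ell+1)}\le\left(\frac ek\right)^\ell .$$
The inequality follows from Eq. (A1), because the largest $\ell$ factors of $(k-1)!!$ have at least the geometric mean of all its factors. Expanding $\rho^{-Y_j}=[1+(\rho^{-1}-1)]^{Y_j}$ over sets of earlier edges,
$$\mathbb E\big[\rho^{-Y_j}\mid M_1,\dots,M_{j-1}\big]\le\left(1+\frac e{\rho k}\right)^{(j-1)k/2}\le e^{(j-1)e/(2\rho)} .$$
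So $\mathbb E\rho^{-Y_2-Y_3-Y_4}\le e^{3e/\rho}$.

For $k=o(m)$ we have $m^k/k!=De^{o(k)}$, and hence $\mathbb E\,\kappa(p)\le D\rho^{2k}e^{o(k)}$. By Markov's inequality, $\kappa(p)\le k\,\mathbb E\,\kappa(p)$ with probability at least $1-1/k$. ∎

## Appendix B: Signed weights

We prove Theorem 2(b). Rescaling $B$ leaves $P$ unchanged, so we take $w(n)=\mathrm{Haf}(\Gamma_n)^2/n!$.

*The device.* Setting all $z_i=z$ in Eq. (1) gives $\exp\sum_{j\ge1}z^{2j}\,\mathrm{tr}\,\Gamma^{2j}/(2j)$. All these traces are non-negative, and $\mathrm{tr}\,\Gamma^2=m(m-1)$. Keeping only $j=1$,
$$\sum_{|n|=k}w(n)\ge\frac{[m(m-1)/2]^{k/2}}{(k/2)!}\ge\frac{(m-1)^k}{k^{k/2}} .$$
Since $w(S_*)=[(k-1)!!]^2\le k^k$, the bound on $1/p$ follows.

*The classical search.* Let $n$ have $t$ photons outside $S_*$. Expand $\mathrm{Haf}(\Gamma_n)^2$ over pairs of perfect matchings, one on each of two copies of the $k$ photons. Each term has expectation 0 or 1. Expectation 1 requires that no photon is matched within its own node, and that every random edge of the graph is used an even number of times.

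For such a term, pair up the occurrences of each random edge. This induces a partial pairing of the $2k$ photons in which paired photons sit at the same node. It covers $2q$ photons, where $q$ is the number of occurrences of random edges. All $2t$ photons outside $S_*$ are covered, so $q\ge t$. The number of possible partial pairings is at most
$$\prod_i2^{2n_i}(2n_i-1)!!\le8^k\,n! .$$

Fix one of them. Choosing the matching partner of a paired photon, in at most $k$ ways, determines both that edge and its twin. The $q$ random edges can thus be chosen in at most $k^{q/2}$ ways, and the other $k-q$ edges in at most $k^{k-q}$ ways. Therefore
$$\mathbb E\,w(n)\le8^k\,k^{k-t/2}.$$

Bonami's lemma [19] states that a real polynomial $F$ of degree at most $\ell$ in independent uniform signs satisfies $\mathbb EF^4\le9^\ell(\mathbb EF^2)^2$. With $F=\mathrm{Haf}(\Gamma_n)$ and $\ell=k/2$,
$$\mathbb E\,w(n)^2\le192^k\,k^{2k-t}.$$

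The number of patterns with $t$ photons outside $S_*$ is at most $4^km^t/t!\le(4e)^k(m/k)^t$. Hence
$$\mathbb E\sum_nw(n)^2\le(768e)^kk^{2k}\sum_{t=0}^k\left(\frac m{k^2}\right)^t\le(768e)^kk^{2k}\left(1+\frac m{k^2}\right)^k .$$
By Eq. (A1), $w(S_*)^2\ge(k/e)^{2k}$. Dividing and using Eq. (3) completes the proof. ∎

## Appendix C: The lossy device

We prove Theorem 4.

*The graph.* By Hoeffding's inequality and a union bound, with probability tending to one, all degrees are $\rho m(1+o(1))$ and all pairs of distinct nodes have $\rho^2m(1+o(1))$ common neighbours, uniformly. Planting changes these counts by at most $k=o(m)$.

On this event, $\sigma=\rho m(1+o(1))$ and $\mathrm{tr}\,\Delta^2=O(\sigma^2)$. Also $\mathrm{tr}\,\Delta^4=\sum_{ij}(\Delta^2)_{ij}^2=\sigma^4(1+o(1))$, so every other eigenvalue is $o(\sigma)$.

*The state.* Loss replaces $z_i$ by $1-\eta+\eta z_i$ in the probability generating function. With $A=B\oplus B$ and $A'=\eta A[I-(1-\eta)XA]^{-1}$,
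$$I-X[(1-\eta)I+\eta Z]A=(I-XZA')\,[I-(1-\eta)XA].$$
The lossy weights are therefore those of $A'=(\eta\lambda/\sigma)\tilde A$, where
$$\tilde A=\sum_{\ell\ge0}(\tau/\sigma)^\ell X^\ell\,(\Delta^{\ell+1}\oplus\Delta^{\ell+1}).\tag{C1}$$
Let $\tilde w$ denote the weights of $\tilde A$, and let $\tilde W=\sum_{|n|=k}\tilde w(n)$. Then $P(S_*)=\tilde w(S_*)/\tilde W$.

*A one-mode estimate.* For $a,b\ge0$, let $L_j(a,b)$ be the coefficient of $z^j$ in $[(1-az)^2-b^2z^2]^{-1/2}$. This function equals $\pi^{-1}\int_0^\pi[1-z(a+b\cos\theta)]^{-1}d\theta$, so
$$L_j(a,b)=\frac1\pi\int_0^\pi(a+b\cos\theta)^j\,d\theta .$$
On $[0,\pi/2]$ we have $a+b\cos\theta\ge(a+b)\cos\theta$. It follows that, for all $j$ and for even $k$,
$$0\le L_j\le(a+b)^j,\qquad L_k\ge\frac{(a+b)^k}{2k+2}.\tag{C2}$$
By Eq. (1) for one mode, $j!\,L_j(a,b)$ is the hafnian of the $2j\times2j$ matrix with entries $b$ in its diagonal blocks and $a$ in its off-diagonal blocks.

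*The numerator.* Write $\Delta^2=E+F$, where all entries of $E$ are $\rho^2m(1+o(1))$ and $F$ is diagonal with entries in $[0,m]$. The row sums of $\Delta^{\ell-1}$ lie between the $(\ell-1)$th powers of the smallest and largest degree. So for some $\zeta=o(1)$ and all $\ell\ge1$, the entries of $\Delta^{\ell-1}E$ lie between $\rho\sigma^\ell(1-\zeta)^\ell$ and $\rho\sigma^\ell(1+\zeta)^\ell$.

For $\ell\ge2$, the entries of $\Delta^{\ell-1}F$ are at most $m$ times the $(\ell-2)$th power of the largest degree. They are absorbed by enlarging $\zeta$. For $\ell=1$, the matrix $F$ contributes a bounded non-negative term to the diagonal of the off-diagonal blocks of $\tilde A$.

Now sum Eq. (C1) over even and odd $\ell$ separately. On $S_*$, apart from that bounded term, the entries that enter the hafnian are $(1+o(1))b$ in the diagonal blocks and $(1+o(1))a$ in the off-diagonal blocks, where
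$$b=1+\frac{\rho\tau^2}{1-\tau^2},\qquad a=\frac{\rho\tau}{1-\tau^2},\qquad a+b=1+\frac{\rho\tau}{1-\tau}.$$
The factors $1+o(1)$ change the hafnian by a factor $e^{o(k)}$, since all entries are non-negative. A diagonal term bounded by $c$ raises the hafnian from $k!\,L_k$ to at most
$$\sum_j\binom kj c^j(k-j)!\,L_{k-j}\le e^c\,k!\,(a+b)^k .$$
By Eq. (C2),
$$\tilde w(S_*)=k!\left(1+\frac{\rho\tau}{1-\tau}\right)^ke^{o(k)}.\tag{C3}$$

*The normalisation.* Set all $z_i=z$ and put $t=\tau/\sigma$. Equation (1) for $\tilde A$ factorises over the eigenvalues $x$ of $\Delta$ as
$$\prod_x\left[1-\frac{(2tz+z^2)x^2}{1-t^2x^2}\right]^{-1/2}.$$
Each factor has non-negative coefficients and constant term 1. The factor with $x=\sigma$ has coefficients $L_j(a',b')$, where $a'=\tau\sigma/(1-\tau^2)$ and $b'=\sigma/(1-\tau^2)$. Thus $a'+b'=1/z_0$ with $z_0=(1-\tau)/\sigma$.

Let $Q(z)$ be the product of the other factors. At $z_0$, each fraction inside the brackets is at most $x^2/\sigma^2=o(1)$, so $Q(z_0)\le\exp(\mathrm{tr}\,\Delta^2/\sigma^2)=O(1)$. Equation (C2) now gives
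$$\frac{z_0^{-k}}{2k+2}\le\tilde W\le z_0^{-k}Q(z_0).\tag{C4}$$

Combining Eqs. (C3) and (C4) with $\sigma=\rho m(1+o(1))$ and $Dk!=m^ke^{o(k)}$ yields the formula for $\mathcal E_{\rm GBS}$.

Finally, the vacuum probability is at least its lossless value $\prod_x(1-\lambda^2x^2/\sigma^2)^{1/2}$. This is bounded away from zero, because $\lambda<1$ is fixed and $\sum_xx^2=O(\sigma^2)$. Since $\Pr(k\text{ photons})=\Pr(0)\,(\eta\lambda/\sigma)^k\,\tilde W$, the second formula follows from Eq. (C4). ∎

## References

[1] C. S. Hamilton et al., Phys. Rev. Lett. **119**, 170501 (2017).

[2] J. M. Arrazola and T. R. Bromley, Phys. Rev. Lett. **121**, 030503 (2018).

[3] S. Sempere-Llagostera, R. B. Patel, I. A. Walmsley and W. S. Kolthammer, Phys. Rev. X **12**, 031045 (2022), arXiv:2204.05254.

[4] Y.-H. Deng et al., Phys. Rev. Lett. **130**, 190601 (2023).

[5] N. R. Solomons, O. F. Thomas and D. P. S. McCutcheon, arXiv:2301.13217.

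[6] C. Oh, B. Fefferman, L. Jiang and N. Quesada, PRX Quantum **5**, 020341 (2024).

[7] Y. Zhang et al., Nat. Commun. **16**, 9335 (2025).

[8] K. Anand, Z. Chen, M. Cryan, G. Freifeld, L. A. Goldberg, H. Guo and X. Zhang, arXiv:2511.16558.

[9] E. Mer, Z. Li, S. Yu, I. A. Walmsley and R. B. Patel, arXiv:2605.27522.

[10] *Boson sampling: From theory to postclassical computation*, arXiv:2612.50028.

[11] J. F. F. Bulmer et al., Sci. Adv. **8**, eabl9236 (2022).

[12] C. Oh, Y. Lim, Y. Wong, B. Fefferman and L. Jiang, Nat. Phys. **20**, 225 (2024).

[13] Y. Lim and C. Oh, arXiv:2502.12882.

[14] W. Roga and M. Takeoka, arXiv:1904.05494; B. Seron et al., arXiv:2609.35447. The Walsh–Hadamard form of GBS parity statistics appears in Z. Kolarovszki et al., arXiv:2603.11195.

[15] O. Goldreich and L. A. Levin, Proc. STOC (1989); M. Charikar, K. Chen and M. Farach-Colton, Proc. ICALP (2002); H. Hassanieh, P. Indyk, D. Katabi and E. Price, Proc. STOC (2012).

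[16] V. V. Kocharovsky, Vl. V. Kocharovsky and S. V. Tarasov, Linear Algebra Appl. **651**, 144 (2022); J. F. F. Bulmer, J. Martínez-Cifuentes, B. A. Bell and N. Quesada, arXiv:2412.17742; S. V. Tarasov, arXiv:2507.16100.

[17] N. Alon, M. Krivelevich and B. Sudakov, Random Struct. Algorithms **13**, 457 (1998), give a polynomial-time algorithm for $k=\Omega(\sqrt m)$. For $k\gg\log m$, enumerating seeds of logarithmic size takes time $m^{O(\log m)}$.

[18] L. A. Levin, Combinatorica **7**, 357 (1987).

[19] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Sec. 9.1.
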